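\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\W}{\textup{W}}
\newcommand{\Q}{\textup{Q}}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{On $m$-ovoids of Symplectic Polar Spaces\\ over Arbitrary Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Wang and Xiang constructed $m$-ovoids of the symplectic polar space $\W(2r-1,q)$ of odd rank $r$, for many values of $m$, when $q$ is an odd square. We give constructions that cover all finite fields. For every prime power $q$ and every odd $r\ge 7$, we obtain nontrivial $m$-ovoids for at least $q^{(r-9)/4}$ values of $m$, and we show that the least positive $m$ is smaller than $2(q^{\lceil 3r/4\rceil}-1)/(q-1)$. For even $q$ we prove a sharp result: for $i\ge1$, the space $\W(2r-1,q)$ has a $\frac{q^i-1}{q-1}$-ovoid if and only if $r/2\le i\le r$.
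\end{abstract}

\section{Introduction}

Let $q$ be a prime power, let $r\ge2$, and let $V$ be a vector space of dimension $2r$ over $\F_q$ with a non-degenerate alternating form $B$. The totally isotropic subspaces of $V$ form the symplectic polar space $\W(2r-1,q)$ of {\it rank} $r$. Its {\it points} are the $1$-dimensional subspaces of $V$, and its {\it maximals} are the totally isotropic subspaces of dimension $r$. Throughout we write
\[
\theta_i=\frac{q^i-1}{q-1},
\]
so that a maximal has $\theta_r$ points. A set of points is an {\it $m$-ovoid} if it has exactly $m$ points in each maximal, and it is {\it nontrivial} if $0<m<\theta_r$. We identify a set of points with the $\F_q^*$-invariant set of nonzero vectors that represent them. The study of $m$-ovoids in higher rank goes back to Shult and Thas \cite{ST}. They give projective two-weight codes and strongly regular graphs of negative Latin square type, cf. \cite{BKLP}.

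The basic question is which values of $m$ occur. Much is known in rank two. For even $q$, all values occur in $\W(3,q)$ \cite{CCEM}. For odd $q$, all even values occur \cite{BLP}, and Zou \cite{Zou} has recently proved that there are no others if $q\equiv3\pmod 4$. In rank $r>2$, a positive $m$ must be at least about $q^{r/2}/(q-1)$; see \cite{BKLP}, and \cite{DMS} for a refinement. Most known examples of large rank come from symplectic spaces, Hermitian varieties or, for even $q$, elliptic quadrics, by field reduction \cite{Kelly,ST}. Further families are given in \cite{CePa,CP14,CP18,FLT}. Field reduction depends on the divisors of $r$, and it gives little when $r$ is prime.

Feng, Wang and Xiang \cite[Theorem 3.5]{FWX} used cyclotomy to construct many $m$-ovoids in every odd rank. The hypotheses of their theorem force $q$ to be an odd square. For $q=q_0^2$ it yields, in particular, an $m$-ovoid for
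\begin{equation}\label{eq_FWX}
m=b\cdot\frac{q_0^r-1}{q_0-1},\qquad 1\le b<\frac{q_0^r+1}{q_0+1}.
\end{equation}
It says nothing about prime fields or about characteristic two. Indeed, if $q$ is an odd nonsquare and $r\ge7$ is prime, then the only nontrivial values that we have found in the literature are $\theta_{r-1}$ and $q^{r-1}$. They come from a Hermitian variety and its complement.

In this paper we construct $m$-ovoids in every odd rank $r\geq 7$ over every finite field. We prove that $\W(2r-1,q)$ has an $m$-ovoid in each of the following cases (Theorems~\ref{thm_main} and \ref{thm_even}):
\begin{enumerate}
\item[(1)] $q$ is odd, $r=4k+e$ with $e=\pm1$, and
\[
m=2b\,q^{(1+e)/2}(q^{2k}+1)\theta_k,\qquad 1\le b\le \frac{q^k+1}{2(q+1)};
\]
\item[(2)] $q$ is even, $3k\le r\le 4k$, and $m=b\,q^{2k}\theta_k$ with $1\le b\le q^{r-3k}$;
\item[(3)] $q$ is even, and $m=\theta_i$ with $r/2\le i\le r$.
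\end{enumerate}
The range in (3) is best possible. When $q$ is an odd nonsquare and $r$ is a large prime, (1) raises the number of known values of $m$ from two to $q^{r/4-O(1)}$, and it lowers the least known value from about $q^{r-2}$ to $q^{3r/4+O(1)}$. For odd squares $q$, the progression \eqref{eq_FWX} remains longer than ours and starts lower.

We work with the following form of the definition. Fix a nontrivial additive character $\psi$ of $\F_q$. For a function $g:V\to\C$, put
\[
\widehat g(y)=q^{-r}\sum_{x\in V}g(x)\psi(B(x,y)).
\]
Let $\one_S$ be the characteristic function of a set $S$, and let $\delta=\one_{\{0\}}$.

\begin{lemma}\label{lem_def}
An $\F_q^*$-invariant set $D\subseteq V\setminus\{0\}$ is an $m$-ovoid if and only if the function $g=\one_D-m(q-1)\delta$ satisfies $\widehat g=-g$.
\end{lemma}

This restates the criteria in \cite{BKLP} and \cite[Theorem 3.2]{FWX}. Since the equation $\widehat g=-g$ is linear, we may add solutions that take large or negative values on a subspace, provided that these values cancel in the sum. In this way we raise the rank of a known example and obtain (1) and (2). For (3) we lower the rank of a known example by projecting it from a subspace. Section 2 collects the tools and the results that we quote. Section 3 contains the constructions, and Section 4 describes what remains open.

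\section{Preliminaries}

For every subspace $U$ of $V$, orthogonality of characters gives
\begin{equation}\label{eq_sub}
\widehat{\one_U}=|U|\,q^{-r}\,\one_{U^\perp}.
\end{equation}
In particular, $\widehat{\one_L}=\one_L$ for every maximal $L$. Suppose that $V=V_1\oplus V_2$ is an orthogonal sum and that $g_i$ is a function on $V_i$. The function $g_1\otimes g_2:(v,w)\mapsto g_1(v)g_2(w)$ then satisfies
\begin{equation}\label{eq_tensor}
\widehat{g_1\otimes g_2}=\widehat{g_1}\otimes\widehat{g_2}.
\end{equation}

A {\it spread} of a symplectic space of dimension $2t\ge 2$ is a set of $q^t+1$ maximals that partition the nonzero vectors. An example is the set of $1$-dimensional $\F_{q^t}$-subspaces of $\F_{q^t}^2$, where the form is the trace of the determinant. By Witt's theorem, every maximal belongs to a spread.

\begin{proof}[Proof of Lemma \ref{lem_def}]
Write $g(S)=\sum_{x\in S}g(x)$. Then $D$ is an $m$-ovoid if and only if $g(L)=0$ for every maximal $L$. Since $L=L^\perp$, we have $\widehat g(L)=g(L)$. Hence $\widehat g=-g$ implies $g(L)=0$.

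Conversely, suppose that $g(L)=0$ for all maximals $L$. Summing over a spread gives $g(V)=-q^rg(0)$, that is, $\widehat g(0)=-g(0)$. Let $y\neq0$. Summing over the preimages of the members of a spread of $y^\perp/\la y\ra$ gives
\[
g(y^\perp)=-q^{r-1}g(\la y\ra)=-q^{r-1}\bigl(g(0)+(q-1)g(y)\bigr).
\]
As $g$ is $\F_q^*$-invariant, it follows that
\[
q^r\,\widehat g(y)=\frac1{q-1}\sum_{x\in V}g(x)\sum_{\lambda\in\F_q^*}\psi(\lambda B(x,y))
=\frac{q\,g(y^\perp)-g(V)}{q-1}=-q^rg(y).\qedhere
\]
\end{proof}

A symplectic space over $\F_{q^k}$ with form $\beta$ is also a symplectic space over $\F_q$ with form $\tr_{q^k/q}\circ\beta$. If we use the character $\psi\circ\tr_{q^k/q}$ of $\F_{q^k}$, the two transforms coincide. Lemma~\ref{lem_def} therefore gives field reduction at once.

\begin{lemma}[\cite{Kelly}]\label{lem_red}
The vectors of an $m'$-ovoid of $\W(2s-1,q^k)$ form an $m'\theta_k$-ovoid of $\W(2sk-1,q)$.
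\end{lemma}

We use the following published results.

\begin{thm}\label{thm_rank2}
\textup{(i) (\cite{BLP})} If $q$ is odd, then the points of $\W(3,q)$ can be partitioned into $(q+1)/2$ sets, each of which is a $2$-ovoid.

\textup{(ii) (\cite{CCEM})} If $q$ is even, then $\W(3,q)$ has an $m$-ovoid for every $1\le m\le q$.
\end{thm}

\begin{thm}[\cite{BKLP}]\label{thm_bound}
If $r>2$ and $\W(2r-1,q)$ has an $m$-ovoid with $m\ge1$, then $m\ge(-3+\sqrt{9+4q^r})/(2q-2)$. Equivalently, $a=m(q-1)$ satisfies $a^2+3a\ge q^r$.
\end{thm}

\begin{lemma}[\cite{SL}]\label{lem_basis}
If $q$ is even, then $\F_{q^k}$ has an $\F_q$-basis that is orthonormal for the bilinear form $(x,y)\mapsto\tr_{q^k/q}(xy)$.
\end{lemma}

\section{Constructions of $m$-ovoids in $\W(2r-1,q)$ by changing the rank}

We begin with two ways of passing from rank $s$ to rank $s+t$, where $s\ge2$ and $t\ge1$. The first combines a partition of one space with a spread of another. Products of partitions are a known tool for partial difference sets, cf. \cite{PDS}. Here the product must also respect the alternating form, and the two partitions have different numbers of parts.

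\begin{lemma}\label{lem_product}
Suppose that the points of $\W(2s-1,q)$ are partitioned into $d$ sets, each of which is a $\mu$-ovoid. Let $t\ge1$, and put $h=q^{|s-t|}+1$. Then $\W(2(s+t)-1,q)$ has $\lfloor d/h\rfloor$ pairwise disjoint $m$-ovoids, where
\[
m=\mu\,q^{\max(t-s,0)}(q^s+1).
\]
They do not cover all the points.
\end{lemma}

\begin{proof}
We may assume that $h\le d$. Put $c_1=q^{\max(t-s,0)}$ and $c_2=q^{\max(s-t,0)}$, so that
\[
c_1q^s=c_2q^t,\qquad c_1+c_2=h.
\]
Write $V=V_1\oplus V_2$ as an orthogonal sum of non-degenerate subspaces of dimensions $2s$ and $2t$. Let $L_0,\dots,L_{q^t}$ be a spread of $V_2$. Let $O_0,\dots,O_{d-1}$ be the given $\mu$-ovoids of $V_1$, with subscripts read modulo $d$. Put $\alpha=\mu(q-1)$ and $g_j=\one_{O_j}-\alpha\delta$. Counting the nonzero vectors of a maximal of $V_1$ gives $d\alpha=q^s-1$.

For an integer $z$, define the $\F_q^*$-invariant set
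\[
D_z=\bigcup_{i=0}^{q^t}\bigcup_{j=0}^{c_2-1}\Bigl(O_{z+ic_2+j}\times(L_i\setminus\{0\})\Bigr)\ \cup\ \bigcup_{j=0}^{h-1}\Bigl(O_{z+j}\times\{0\}\Bigr)
\]
and the function
\[
g=\sum_{i=0}^{q^t}\sum_{j=0}^{c_2-1}g_{z+ic_2+j}\otimes\one_{L_i}+\alpha\,(c_2\one_{V_2}-c_1\one_{V_1}).
\]
By Lemma~\ref{lem_def} and \eqref{eq_tensor}, the transform changes the sign of each term of the double sum. By \eqref{eq_sub} and $c_1q^s=c_2q^t$, it interchanges $c_2\one_{V_2}$ and $c_1\one_{V_1}$. Hence $\widehat g=-g$. We now evaluate $g(v,w)$ for $v\in V_1$ and $w\in V_2$.

If $v\ne0$ and $w\ne0$, then $w$ lies in a unique $L_i$. Since $c_2\le d$, the sets $O_{z+ic_2+j}$ with $0\le j<c_2$ are disjoint, and so $g(v,w)=\one_{D_z}(v,w)$.

If $v=0$ and $w\neq0$, then $g(0,w)=-c_2\alpha+c_2\alpha=0$.

Next let $v\ne0$ and $w=0$. The numbers $ic_2+j$ run through the first $c_2(q^t+1)$ nonnegative integers, and
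\[
c_2(q^t+1)=c_1(q^s-1)+c_1+c_2=c_1\alpha d+h.
\]
So every residue modulo $d$ occurs $c_1\alpha$ times, and the residues $0,\dots,h-1$ occur once more. Thus $g(v,0)=c_1\alpha+\one_{D_z}(v,0)-c_1\alpha=\one_{D_z}(v,0)$.

Finally,
\[
g(0,0)=-c_2(q^t+1)\alpha+(c_2-c_1)\alpha=-c_1(q^s+1)\alpha=-m(q-1).
\]
Therefore $g=\one_{D_z}-m(q-1)\delta$, and $D_z$ is an $m$-ovoid by Lemma~\ref{lem_def}.

Now let $z$ run through $0,h,\dots,(\lfloor d/h\rfloor-1)h$. The sets $z+\{0,\dots,h-1\}$ are pairwise disjoint modulo $d$. As $c_2<h$, so are the sets $z+ic_2+\{0,\dots,c_2-1\}$ for each fixed $i$. Hence the corresponding sets $D_z$ are pairwise disjoint. None of them meets $V_2$.
\end{proof}

For odd $q$, Theorem~\ref{thm_rank2}(i) supplies the partition needed in Lemma~\ref{lem_product}. For even $q$ we use a second construction, which starts from a single $\mu$-ovoid. It places a cone over that $\mu$-ovoid in a subspace $Y^\perp$ and uses quadratic equations outside $Y^\perp$. This is in the spirit of the pivoting construction for quasi-quadrics \cite{DHOP}.

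\begin{lemma}\label{lem_cone}
Let $q$ be even and $1\le t\le s$. If $\W(2s-1,q)$ has a $\mu$-ovoid, where $\mu$ is a positive multiple of $q^{s-t}$, then $\W(2(s+t)-1,q)$ has a nontrivial $\mu q^t$-ovoid.
\end{lemma}

\begin{proof}
Let $F=\F_{q^s}$, $\tr=\tr_{q^s/q}$ and $\chi=\psi\circ\tr$. Let $V_1=\F_{q^{2s}}$, let $N:V_1\to F$ be the norm, and put $\beta(v,v')=N(v+v')+N(v)+N(v')$. As $q$ is even, $\beta$ is a non-degenerate alternating form over $F$. For $c\in F^*$ we have $cN(v)+\beta(v,v')=cN(v+v'/c)+N(v')/c$. Since $N$ takes each nonzero value $q^s+1$ times, it follows that
\begin{equation}\label{eq_gauss}
\sum_{v\in V_1}\chi\bigl(cN(v)+\beta(v,v')\bigr)=-q^s\chi\bigl(N(v')/c\bigr).
\end{equation}

Choose an $\F_q$-subspace $X$ of $F$ of dimension $t$. Let $X^\circ$ be its orthogonal space for the trace form, and put $Y=F/X^\circ$. Then $\tr(xy)$ is a non-degenerate pairing of $X$ with $Y$. We take $V=V_1\oplus X\oplus Y$ with the non-degenerate alternating form
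\[
B\bigl((v,x,y),(v',x',y')\bigr)=\tr\bigl(\beta(v,v')+xy'+x'y\bigr).
\]
Note that $Y^\perp=V_1\oplus Y$. Choose a spread of $X\oplus Y$ that contains $Y$. Its other members are the graphs of linear maps $S_1,\dots,S_{q^t}:X\to Y$. These maps satisfy $\tr(x'S_j(x))=\tr(xS_j(x'))$, and for each $x\ne0$ the values $S_j(x)$ are distinct. Hence the sets
\[
P_j=\bigl\{\bigl(v,\,x,\,S_j(x)+N(v)/x\bigr):\ v\in V_1,\ x\in X\setminus\{0\}\bigr\},
\]
in which $N(v)/x$ is read modulo $X^\circ$, are pairwise disjoint. They are $\F_q^*$-invariant, and they do not meet $Y^\perp$.

We have
\[
q^{s+t}\,\widehat{\one_{P_j}}(v',x',y')=\sum_{x\in X\setminus\{0\}}\chi\bigl(x(y'+S_j(x'))\bigr)\sum_{v\in V_1}\chi\Bigl(\frac{x'}{x}N(v)+\beta(v,v')\Bigr).
\]
If $x'=0$, this equals $q^{2s}\delta(v')(q^t\delta(y')-1)$. If $x'\neq0$, then by \eqref{eq_gauss} it equals
\[
-q^s\sum_{x\in X\setminus\{0\}}\chi\bigl(x(y'+S_j(x')+N(v')/x')\bigr)=-q^s\bigl(q^t\one_{P_j}(v',x',y')-1\bigr).
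\]
Together these give
\[
\widehat{\one_{P_j}}=-\one_{P_j}+q^{-t}(\one_V-\one_{Y^\perp})+q^s\delta-q^{s-t}\one_Y.
\]
By \eqref{eq_sub}, the transform of $q^{s-t}\one_Y-q^s\delta$ is $q^{-t}(\one_{Y^\perp}-\one_V)$. So the function
\[
f_j=\one_{P_j}+q^{s-t}\one_Y-q^s\delta
\]
satisfies $\widehat{f_j}=-f_j$.

Let $O$ be a $\mu$-ovoid of $V_1$. Put $\alpha=\mu(q-1)$ and $\ell=\alpha/q^{s-t}$. Then $\ell$ is an integer, and $\ell<q^t$ because $\alpha<q^s$. Define
\[
g=(\one_O-\alpha\delta)\otimes\one_Y+\sum_{j=1}^{\ell}f_j,
\]
where the product refers to the decomposition $V_1\oplus(X\oplus Y)$. By Lemma~\ref{lem_def} and \eqref{eq_tensor}, we have $\widehat g=-g$. The multiples of $\one_Y$ in $g$ cancel, since $\ell q^{s-t}=\alpha$. Thus $g=\one_D-\ell q^s\delta$, where
\[
D=(O\times\{0\}\times Y)\cup P_1\cup\dots\cup P_\ell.
\]
As $\ell q^s=\mu q^t(q-1)$, the set $D$ is a $\mu q^t$-ovoid. It is nontrivial because it does not meet $Y$.
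\end{proof}

We can now prove the counterpart of \cite[Theorem 3.5]{FWX} for an arbitrary finite field.

\begin{thm}\label{thm_main}
Let $q$ be a prime power and let $k$ be a positive integer.
\begin{enumerate}
\item[\textup{(i)}] Let $q$ be odd, and let $r=4k+e$ with $|e|\le k$. Put
\[
m_0=2q^{\max(e,0)}(q^{2k}+1)\theta_k,\qquad b_0=\left\lfloor\frac{q^k+1}{2(q^{|e|}+1)}\right\rfloor.
\]
Then $\W(2r-1,q)$ has $b_0$ pairwise disjoint $m_0$-ovoids, and it has a nontrivial $bm_0$-ovoid for each integer $1\le b\le b_0$.
\item[\textup{(ii)}] Let $q$ be even, and let $3k\le r\le4k$. Then $\W(2r-1,q)$ has a nontrivial $bq^{2k}\theta_k$-ovoid for each integer $1\le b\le q^{r-3k}$.
\end{enumerate}
\end{thm}

\begin{proof}
In both parts we take $s=2k$ and $t=r-2k$.

(i) By Theorem~\ref{thm_rank2}(i) over $\F_{q^k}$ and Lemma~\ref{lem_red}, the points of $\W(4k-1,q)$ can be partitioned into $(q^k+1)/2$ sets, each of which is a $2\theta_k$-ovoid. Apply Lemma~\ref{lem_product}, noting that $t-s=e$, and take the union of $b$ of the resulting $m_0$-ovoids.

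(ii) We have $bq^{4k-r}\le q^k$. By Theorem~\ref{thm_rank2}(ii) over $\F_{q^k}$ and Lemma~\ref{lem_red}, the space $\W(4k-1,q)$ has a $\mu$-ovoid with $\mu=bq^{4k-r}\theta_k$. Since $s-t=4k-r$, Lemma~\ref{lem_cone} applies, and $\mu q^t=bq^{2k}\theta_k$.
\end{proof}

We turn to lowering the rank. The next lemma is the familiar projection argument for ovoids, with a subspace in place of a point.

\begin{lemma}\label{lem_proj}
Let $D$ be an $m$-ovoid of $V$, let $U$ be a totally isotropic subspace, and let $\pi:U^\perp\to U^\perp/U$ be the quotient map. If $\pi$ is injective on $(D\cup\{0\})\cap U^\perp$, then $\pi(D\cap U^\perp)$ is an $m$-ovoid of $U^\perp/U$.
\end{lemma}

\begin{proof}
The set $D'=\pi(D\cap U^\perp)$ is $\F_q^*$-invariant and does not contain $0$. Every maximal of $U^\perp/U$ has the form $L/U$, where $L$ is a maximal of $V$ with $U\subseteq L\subseteq U^\perp$. The map $\pi$ restricts to a bijection from $D\cap L$ onto $D'\cap(L/U)$.
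\end{proof}

In characteristic two, the injectivity can be arranged for subspaces $U$ of many dimensions. This gives a version of field reduction in which the degree of the field extension need not divide the rank. Recall that an $m'$-ovoid of the elliptic quadric $\Q^-(2s-1,q)$ is a set of singular points that has $m'$ points in each totally singular subspace of dimension $s-1$.

\begin{thm}\label{thm_descent}
Let $q$ be even and $s\ge2$. If $\Q^-(2s-1,q^k)$ has an $m'$-ovoid, then $\W(2r-1,q)$ has an $m'\theta_k$-ovoid for every $r\ge 2$ with $(s-1)k\le r\le sk$.
\end{thm}

\begin{proof}
Let $K=\F_{q^k}$ and $\tr=\tr_{q^k/q}$. Let $Q$ be an elliptic quadratic form on $V=K^{2s}$. Its polar form $\beta$ is non-degenerate and alternating. On a maximal $L$ of $(V,\beta)$ the function $\sqrt Q$ is $K$-linear, and it is nonzero because $Q$ is elliptic. So the singular vectors of $L$ form a totally singular subspace of dimension $s-1$. Hence the given $m'$-ovoid $D$ is also an $m'$-ovoid of $(V,\beta)$. By Lemma~\ref{lem_red}, it is an $m'\theta_k$-ovoid of the $\F_q$-space $V$ with the form $B=\tr\circ\beta$, which has rank $sk$.

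Put $u=sk-r$, so that $0\le u\le k$. Let $T\subseteq K$ be the $\F_q$-span of $u$ elements of the basis in Lemma~\ref{lem_basis}. Its orthogonal space $T^\circ$ for the trace form satisfies $T\cap T^\circ=\{0\}$. Choose $w\in V$ with $Q(w)=1$, and put $U=\{\tau w:\tau\in T\}$. As $\beta(w,w)=0$, this is a totally isotropic $\F_q$-subspace of dimension $u$. With respect to $B$ we have
\[
U^\perp=\{v\in V:\ \beta(v,w)\in T^\circ\}.
\]

Suppose that $v\in U^\perp$, $\tau\in T\setminus\{0\}$ and $Q(v)=Q(v+\tau w)=0$. Then
\[
0=Q(v+\tau w)=\tau\beta(v,w)+\tau^2,
\]
and so $\tau=\beta(v,w)\in T\cap T^\circ$, a contradiction. Thus the quotient map is injective on the singular vectors of $U^\perp$, and these include all of $(D\cup\{0\})\cap U^\perp$. Since $U^\perp/U$ has rank $sk-u=r$, the theorem follows from Lemma~\ref{lem_proj}.
\end{proof}

\begin{thm}\label{thm_even}
Let $q$ be even, $r\ge2$ and $i\ge1$. Then $\W(2r-1,q)$ has a $\frac{q^i-1}{q-1}$-ovoid if and only if $r/2\le i\le r$.
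\end{thm}

\begin{proof}
The set of all points of $\Q^-(3,q^i)$ is a $1$-ovoid of that quadric. So Theorem~\ref{thm_descent}, with $s=2$ and $k=i$, gives a $\theta_i$-ovoid whenever $i\le r\le2i$.

Conversely, if a $\theta_i$-ovoid exists, then $\theta_i\le\theta_r$ and so $i\le r$. If $r\ge2i+1$, then $r>2$, and $a=q^i-1$ satisfies $a^2+3a=q^{2i}+q^i-2<2q^{2i}\le q^r$. This contradicts Theorem~\ref{thm_bound}.
\end{proof}

\begin{remark}
The cases $r=sk$ and $r=(s-1)k$ of Theorem~\ref{thm_descent} amount to field reduction \cite{Kelly,ST}. The case $r=sk-1$ also follows from standard operations: after field reduction, take a parabolic hyperplane section and project it from its nucleus. In Theorem~\ref{thm_even}, these cases account for the values $i<r$ such that $r-i$ divides $r$ or $r+1-i$ divides $r+1$. Other examples with $i=r-1$ are given in \cite{CePa,CP14}. The new ingredient is the projection from a subspace $U$ of arbitrary dimension, which gives the whole range of $i$. The first value not covered by the two divisibility conditions is $\theta_5$ in $\W(13,q)$.
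\end{remark}

Let $m(r,q)$ be the least positive $m$ for which $\W(2r-1,q)$ has an $m$-ovoid. For even $r$, Theorem~\ref{thm_rank2} and Lemma~\ref{lem_red} already give $m(r,q)\le2\theta_{r/2}$. For odd $r$ we obtain the following.

\begin{cor}\label{cor}
Let $q$ be any prime power, and let $r\ge7$ be odd. Then $\W(2r-1,q)$ has nontrivial $m$-ovoids for at least $q^{(r-9)/4}$ values of $m$. Moreover,
\[
m(r,q)<2\theta_{\lceil 3r/4\rceil}\ \text{ if $q$ is odd},\qquad m(r,q)\le\theta_{(r+1)/2}\ \text{ if $q$ is even}.
\]
\end{cor}

\begin{proof}
We consider two cases.

(A) Let $q$ be odd. Write $r=4k+e$ with $e=\pm1$, so that $k\ge2$ and $k\ge(r-1)/4$. Since $q^2\ge2(q+1)$, we have $b_0\ge q^{k-2}\ge q^{(r-9)/4}$ in Theorem~\ref{thm_main}(i). In particular $b_0\ge1$. Furthermore, $(q^{2k}+1)(q^k-1)<q^{3k}-1$ and $3k+\max(e,0)=\lceil 3r/4\rceil$. Hence $m_0<2\theta_{\lceil3r/4\rceil}$.

(B) Let $q$ be even, and take $k=\lceil r/4\rceil$. Then $3k\le r\le4k$ and $r-3k\ge(r-9)/4$, so the count follows from Theorem~\ref{thm_main}(ii). The bound on $m(r,q)$ follows from Theorem~\ref{thm_even}.
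\end{proof}

Table~\ref{table_1} lists the parameters for some prime ranks. In these ranks no field reduction from a symplectic polar space of smaller rank is available.

\begin{table}[!htbp]
\caption{$m$-ovoids of $\W(2r-1,q)$ for some primes $r$}\label{table_1}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$r$ & $q$ & $m$ & range & Theorem\\
\hline
7 & odd & $2b(q^4+1)\theta_2$ & $1\le b\le (q-1)/2$ & \ref{thm_main}(i)\\
11 & odd & $2b(q^6+1)\theta_3$ & $1\le b\le q(q-1)/2$ & \ref{thm_main}(i)\\
13 & odd & $2bq(q^6+1)\theta_3$ & $1\le b\le q(q-1)/2$ & \ref{thm_main}(i)\\
17 & odd & $2bq(q^8+1)\theta_4$ & $1\le b\le (q-1)(q^2+1)/2$ & \ref{thm_main}(i)\\
19 & odd & $2b(q^{10}+1)\theta_5$ & $1\le b\le q(q-1)(q^2+1)/2$ & \ref{thm_main}(i)\\
\hline
7 & even & $bq^4\theta_2$ & $1\le b\le q$ & \ref{thm_main}(ii)\\
11 & even & $bq^6\theta_3$ & $1\le b\le q^2$ & \ref{thm_main}(ii)\\
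19 & even & $bq^{10}\theta_5$ & $1\le b\le q^4$ & \ref{thm_main}(ii)\\
\hline
7 & even & $\theta_i$ & $4\le i\le 6$ & \ref{thm_even}\\
11 & even & $\theta_i$ & $6\le i\le 10$ & \ref{thm_even}\\
19 & even & $\theta_i$ & $10\le i\le 18$ & \ref{thm_even}\\
\hline
\end{tabular}
\end{center}
\end{table}

Feng, Wang and Xiang \cite[Section 3]{FWX} used their theorem, over fields of square order, to refute the conjecture that $m(r,q)\ge cq^{r-2}$ for a constant $c>0$. By Corollary~\ref{cor}, the ratio $m(r,q)/q^{r-2}$ tends to $0$ as $r\to\infty$ over every fixed field. There are also counterexamples of fixed prime rank over prime fields.

\begin{example}
Let $p$ be an odd prime. Then $\W(21,p)$ has an $m$-ovoid with $m=2(p^6+1)(p^2+p+1)$, and $m/p^{9}\to0$ as $p\to\infty$. For $p=3$ we get three pairwise disjoint $18980$-ovoids, whereas the Hermitian variety gives $m=29524$.
\end{example}

\section{Conclusion}

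We have shown that symplectic polar spaces of odd rank have $m$-ovoids for exponentially many values of $m$ over every finite field, and that some of these contain an exponentially small proportion of the points. This was proved for fields of odd square order in \cite{FWX}. For even $q$ we have also determined exactly which of the numbers $\theta_i$ occur.

The natural goal is to prove $m(r,q)=q^{r/2+O(1)}$ for all $q$ and $r$, and we have not reached it. The lower bound is Theorem~\ref{thm_bound}. The upper bound holds if $r$ is even, if $q$ is even, or, by \eqref{eq_FWX}, if $q$ is an odd square. In the remaining case, where $r$ is odd and $q$ is an odd nonsquare, our exponent is $3/4$ rather than $1/2$. The proof of Theorem~\ref{thm_descent} does not carry over to this case, since it needs the polar form of a quadric to be alternating. We also do not know whether $q^{r/2-O(1)}$ values of $m$ occur when $r$ is odd and $q$ is a nonsquare.

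\end{document}
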